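\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{Empty layers in the Gabriel--Roiter filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\smatrix}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}\nolimits}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}\nolimits}
\newcommand{\sub}{\operatorname{\mathsf{sub}}\nolimits}
\newcommand{\Ind}{\operatorname{\mathsf{Ind}}\nolimits}
\newcommand{\Def}{\operatorname{\mathsf{Def}}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
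\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Mat}{\operatorname{Mat}\nolimits}
\newcommand{\lto}{\longrightarrow}
\def\la{\lambda}
\def\C{{\mathsf C}}
\def\V{{\mathsf V}}
\def\bbN{{\mathbb N}}

\begin{document}

\begin{abstract}
The Ziegler spectrum of an Artin algebra is filtered by Gabriel--Roiter
measures, and Krause and Prest asked whether every measure is attained at
a point of the spectrum. The answer depends on the ground field. It is
positive for all finite dimensional algebras over an algebraically closed
field if and only if this field has infinite transcendence degree. It is
positive over finite fields, and negative over $\mathbb Q$ and
$\mathbb R$. In addition, their compactness theorem for submodule closed
subcategories is extended to its exact range of validity, with a uniform
bound.
\end{abstract}

\maketitle

\section{Introduction}

Fix an Artin algebra $A$. We write $\Mod A$ for the category of left
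$A$-modules, $\mod A$ for the modules of finite length, and $\Ind A$ for
the Ziegler spectrum, whose points are the indecomposable pure-injective
modules. The Gabriel--Roiter measure \cite{Ga,Ri1} assigns to each module
$X$ a set $\mu(X)$ of natural numbers, and such sets are ordered
lexicographically.

Krause and Prest \cite[Corollary~3.4]{KP} showed that the sets
\[\V_I=\{Y\in\Ind A\mid\mu(Y)\le I\}\]
form a filtration of $\Ind A$ by closed subsets, and that each measure
$I=\mu(X)$ is the supremum of $\mu$ on $\V_I$. They asked whether this
supremum is attained; see the paragraph after \cite[Corollary~3.2]{KP}.
Equivalently, is the \emph{layer} $\V_I\setminus\bigcup_{J<I}\V_J$
non-empty whenever $I$ is the measure of a non-zero module? Our main
result answers this question. Transcendence degrees are taken over the
prime field.

\begin{ThmA}
Let $k$ be an algebraically closed field, a field of finite transcendence
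degree, or a local field. The following are equivalent.
\begin{enumerate}
\item For each finite dimensional $k$-algebra $A$ and each $A$-module
$X\ne0$, there is $Y\in\Ind A$ with $\mu(Y)=\mu(X)$.
\item For each finite dimensional $k$-algebra $A$ and each $A$-module
$X\ne0$, there is an indecomposable $A$-module $Y$ with $\mu(Y)=\mu(X)$.
\item The field $k$ is finite, or it is algebraically closed of infinite
transcendence degree.
\end{enumerate}
\end{ThmA}

For instance, some algebra over $\overline{\mathbb Q}$ has an empty layer,
while its scalar extension to $\mathbb C$ has none. The positive part
holds for every Artin algebra which is $\omega$-saturated as a ring
(Theorem~\ref{th:saturated}). We do not obtain a classification for
arbitrary fields; the case $k=\mathbb C(t)$, for example, is left open.

Most of the work goes into the counterexamples. We construct chains
$E_0(\la)\subseteq E_1(\la)\subseteq\cdots$ of indecomposable modules
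along which the Auslander--Reiten translation performs a computation with
input $\la\in k$. The measures of these modules follow a fixed infinite
set $I$ until the computation halts. If it halts for every input, but not
within bounded time, then the layer of $I$ is empty. Over
$\overline{\mathbb Q}$, the computation searches for a non-zero integer
polynomial vanishing at $\la$.

The closest earlier work is due to Ringel. He proved that the union of an
infinite Gabriel--Roiter filtration is indecomposable, and he constructed
such filtrations in the take-off part \cite{Ri1}. In \cite{Ri2} he
compared Gabriel--Roiter inclusions with almost split sequences and with
the irreducible monomorphisms in homogeneous tubes;
Section~\ref{se:rays} builds on this idea. The dependence of an
Auslander--Reiten orbit on the arithmetic of a parameter is familiar from
the example of Liu and Schulz \cite{LS}, and Anick \cite{An} encoded
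diophantine problems in invariants of graded algebras.

The other main result of \cite{KP} is a compactness theorem, which implies
Ringel's theorem on minimal subcategories of infinite type \cite{Ri3}. It
states that an intersection of submodule closed additive subcategories of
$\mod A$ reduces to a finite intersection if it is of finite type
\cite[Theorem~4.1]{KP}. We replace finite type by a necessary and
sufficient condition, and we bound the number of terms.

\begin{ThmB}
Let $\C\subseteq\mod A$ be additive and submodule closed. Every expression
of $\C$ as an intersection of such subcategories reduces to a finite one
if and only if there are modules $U\subseteq W$ in $\mod A$ with
\[\C=\{X\in\mod A\mid\text{each morphism $W\to X$ vanishes on $U$}\}.\]
In that case the length of $W$ bounds the number of terms needed. This
applies when $\C$ is cogenerated by a module of finite length $l$, with a
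bound which is quadratic in $l$.
\end{ThmB}

\section{From chains of submodules to the Ziegler spectrum}

This section contains the positive part of Theorem~A. We show that an
infinite chain of submodules with the correct measures yields a point of
the spectrum, and then we give a condition on $A$ which provides such
chains.

\subsection*{The Gabriel--Roiter measure}
For distinct subsets $I,J$ of $\bbN=\{1,2,\ldots\}$, write $J<I$ if the
least element of their symmetric difference belongs to $I$. This is a
complete total order. The measure $\mu(X)$ is the supremum of the sets of
lengths $\{\ell(X_1),\ldots,\ell(X_n)\}$, taken over all chains
$X_1\subsetneq\cdots\subsetneq X_n$ of indecomposable finite length
submodules of $X$. Let $\Def X$ be the smallest class containing $X$ and
closed under products, filtered colimits and pure submodules. The
following known facts will be used.
\begin{enumerate}
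\item[(F1)] The map $\mu$ is monotone for inclusions, and it takes direct
sums and directed unions to suprema. Moreover, $\mu(Y)\le\mu(X)$ for
$Y\in\Def X$. See \cite[Proposition~3.1 and Corollary~3.2]{KP}.
\item[(F2)] An inclusion $X\subseteq L$ in $\mod A$ splits if $X$ is
indecomposable and $\mu(X)=\mu(L)$. This is Gabriel's main property
\cite{Ga,Ri1}.
\item[(F3)] Each module $X$ embeds into a product of modules from
$\Def X\cap\Ind A$. See \cite[\S5.3]{P}.
\item[(F4)] An almost split sequence in $\mod A$ is also almost split in
$\Mod A$. See \cite[Chapter~II]{Au}.
\end{enumerate}

Given $I=\{i_1<i_2<\cdots\}$, set $I_n=\{i_1,\ldots,i_n\}$. The definition
of the order shows that
\begin{equation}\label{eq:between}
I_n\le J\le I\quad\implies\quad \{j\in J\mid j<i_{n+1}\}=I_n,
\end{equation}
where $i_{n+1}=\infty$ if $I=I_n$. An \emph{$I$-chain} is a finite or
infinite sequence of monomorphisms $X_1\to X_2\to\cdots$ between
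indecomposables in $\mod A$ such that $\mu(X_n)=I_n$ for each $n$. Note
that then $\ell(X_n)=i_n$.

\begin{lem}\label{le:chain}
Let $Y$ be an $A$-module and $I\subseteq\bbN$.
\begin{enumerate}
\item If $\mu(Y)=I$, then $Y$ contains an $I$-chain with $n$ terms for
each integer $1\le n\le|I|$.
\item Suppose that $\mu(Y)\le I$. Let $X\subseteq X'$ be a non-split
inclusion in $\mod A$, where $X$ is indecomposable and $\mu(X)=I_n\ne I$.
If $f\colon X'\to Y$ is injective on $X$, then $\ell(f(X'))\ge i_{n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A set $J\le I$ with $J\cap[1,i_n]\ne I_n$ satisfies
$J\le I_{n-1}\cup\{j\mid j>i_n\}<I$. As the supremum defining $\mu(Y)$
equals $I$, there is a chain $X_1\subsetneq\cdots\subsetneq X_n$ of
indecomposable submodules of lengths $i_1,\ldots,i_n$. We have
$I_j\le\mu(X_j)\le I$, and so $\mu(X_j)=I_j$ by \eqref{eq:between}.

(2) The inclusion $f(X)\subseteq f(X')$ does not split, since a retraction
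would give one for $X\subseteq X'$. Thus $I_n<\mu(f(X'))\le I$ by (F1) and
(F2). By \eqref{eq:between}, the set $\mu(f(X'))$ has an element which is
at least $i_{n+1}$.
\end{proof}

\begin{prop}\label{pr:point}
The union $X$ of an infinite $I$-chain embeds into a module $Y\in\Ind A$
with $\mu(Y)=I$.
\end{prop}
\begin{proof}
We have $\mu(X)=\sup_n I_n=I$. By (F3), there is a morphism
$f\colon X\to Y$ with $Y\in\Def X\cap\Ind A$ which is non-zero on the
simple module $X_1$. Now $\mu(Y)\le I$ by (F1), and Lemma~\ref{le:chain}
shows inductively that $f$ is injective on each $X_n$. Hence $f$ is a
monomorphism and $\mu(Y)=I$.
\end{proof}

\subsection*{Saturated rings}
Consider sets of first order formulas which involve altogether finitely
many free variables and finitely many parameters from a given ring. The
ring is \emph{$\omega$-saturated} if such a set has a solution in the ring
whenever each of its finite subsets has one. Finite rings have this
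property, and so do algebraically closed fields of infinite transcendence
degree \cite[\S4.3]{Ma}. It passes from a field to any finite dimensional
algebra over it: one rewrites formulas in coordinates, with the structure
constants as additional parameters.

\begin{thm}\label{th:saturated}
Let $A$ be an Artin algebra which is $\omega$-saturated as a ring. Then
the measure of each non-zero $A$-module is attained on $\Ind A$.
\end{thm}
\begin{proof}
Let $I$ be such a measure. If $I$ is finite, then Lemma~\ref{le:chain}
gives an indecomposable in $\mod A$ of measure $I$, and this is
pure-injective. So let $I$ be infinite.

A module of length at most $l$ has a presentation with $l$ generators and
$l\cdot\ell(A)$ relations. Such modules, their submodules, and the
morphisms between them are therefore given by matrices over $A$ of bounded
size. Being a monomorphism, having a given length, and having no
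non-trivial idempotent endomorphism are first order conditions on these
matrices. Hence so is having a given finite measure. It follows that
$I$-chains with $n$ terms are described by the solutions of a first order
formula.

Call a finite $I$-chain \emph{good} if it extends to arbitrarily long
finite $I$-chains. The empty chain is good by Lemma~\ref{le:chain}. Given
a good chain $X_1\to\cdots\to X_n$, consider for each $m>n$ the following
condition on the next term $X_n\to X_{n+1}$: the enlarged sequence extends
to an $I$-chain with $m$ terms. These conditions are finitely satisfiable,
and their parameters are the finitely many matrix entries describing the
given chain. By saturation, there is a good extension with $n+1$ terms. In
this way we get an infinite $I$-chain, and Proposition~\ref{pr:point}
applies.
\end{proof}

\section{Rays over trivial extensions}\label{se:rays}

We turn to the counterexamples. Starting from a full embedding of a module
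category into itself, we construct chains of indecomposables whose
measures can be computed. This leads to a criterion for a layer to be
empty. In this section and the next, algebras are finite dimensional over
a field $k$ and functors are $k$-linear.

\subsection*{The construction}
Let $H$ be an algebra and $\Phi\colon\mod H\to\mod H$ an exact and fully
faithful functor such that $\ell(\Phi N)\ge2$ for all $N\ne0$. We identify
$\Phi$ with $M\otimes_H-$, where $M$ is the bimodule $\Phi H$, and form
the trivial extension
\[A=H\oplus M,\qquad M^2=0.\]
Each $H$-module is viewed as an $A$-module annihilated by $M$. The length
of an $A$-module equals its length over the subalgebra $H$.

Let $R_0\in\mod H$ be indecomposable. Set $N_0=0$ and
\[N_t=\tau_H^{-1}R_{t-1},\qquad R_t=\Phi N_t\qquad(t\ge1),\]
where $\tau_H$ is the Auslander--Reiten translation. We call $R_0$
\emph{admissible} if $\Hom_H(M,R_0)=0$ and no $R_t$ is injective over $H$.
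Assume this from now on. Then $N_t$ and $R_t$ are indecomposable for
$t\ge1$, and there are almost split sequences of $H$-modules
\begin{equation}\label{eq:ass}
0\lto R_{t-1}\lto C_t\lto N_t\lto0.
\end{equation}
Since $\Phi$ is fully faithful, we have for all $t\ge0$ an isomorphism
\begin{equation}\label{eq:unit}
N_t\xrightarrow{\ \sim\ }\Hom_H(M,R_t),\qquad
z\mapsto(m\mapsto m\otimes z).
\end{equation}

For $0\le i\le j$, consider the graded $H$-module
\[E_{i,j}=N_i\oplus C_{i+1}\oplus\cdots\oplus C_j\oplus R_j,\]
with summands in degrees $i,i+1,\ldots,j+1$. Thus $N_t$ is a quotient of
the component of degree $t$, and $R_t$ is contained in the component of
degree $t+1$. Let $m\in M$ send an element of degree $t\le j$ with image
$z\in N_t$ to $m\otimes z\in R_t$, and let $M$ annihilate $R_j$. This
makes $E_{i,j}$ a graded $A$-module, where $M$ has degree one. By
\eqref{eq:unit}, the elements annihilated by $M$ form the submodule
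$R_i\oplus\cdots\oplus R_j$. There are canonical inclusions
$E_{i,j}\subseteq E_{i,j+1}$ and, for $i\ge1$, canonical epimorphisms
$E_{i-1,j}\to E_{i,j}$. We put $E_n=E_{0,n}$ and call
\[R_0=E_0\subsetneq E_1\subsetneq E_2\subsetneq\cdots\]
the \emph{ray} of $R_0$. Note that
$\ell(E_n)=\ell(E_{n-1})+\ell(N_n)+\ell(R_n)$.

\begin{lem}\label{le:local}
The $A$-module $E_{i,j}$ is indecomposable. An endomorphism is invertible
if its component of degree zero is the identity on one of
$R_i,\ldots,R_j$, or on $N_i$ when $i\ge1$.
\end{lem}
\begin{proof}
Let $f$ be an endomorphism of degree zero. It induces endomorphisms of
$N_t$ and $R_t$ for $i\le t\le j$, and each is invertible or nilpotent.
For $t\ge1$, the map on $R_t$ is obtained from that on $N_t$ by applying
$\Phi$, so one is invertible precisely when the other is. The same holds
for the maps on $R_{t-1}$ and $N_t$ when $t>i$, since otherwise a power of
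$f$ would provide a splitting of \eqref{eq:ass}. Thus $f$ is invertible or
nilpotent, and it is invertible if it is so on any of the non-zero modules
$R_t$, $N_t$.

The algebra $\End_A(E_{i,j})$ is $\mathbb Z$-graded, and its part of
degree zero is local by the above. Homogeneous elements of non-zero degree
are nilpotent. Hence the non-invertible homogeneous elements are
nilpotent. They span an ideal, which is nilpotent by Wedderburn's theorem
on algebras spanned by nilpotent elements. The quotient is the residue
division ring of the degree zero part, and both assertions follow.
\end{proof}

\subsection*{Extending morphisms}
The next result is the key property of a ray. The module $Y$ may have
infinite length.

\begin{prop}\label{pr:extend}
Let $Y$ be an indecomposable $A$-module with $\ell(Y)>\ell(E_n)$. Then
each morphism $E_n\to Y$ extends to $E_{n+1}$.
\end{prop}
\begin{proof}
We begin with two observations, both using (F4) for the sequences
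\eqref{eq:ass}.

(a) \emph{A morphism $f\colon E_{i,j}\to Y$ extends to $E_{i,j+1}$, unless
$f|_{R_j}$ is a split monomorphism of $H$-modules.} Indeed, extend
$f|_{R_j}$ to an $H$-linear map $f'\colon C_{j+1}\to Y$. Since
$Mf'(R_j)=f(MR_j)=0$, the rule $m\otimes\bar c\mapsto mf'(c)$ defines a
map on $R_{j+1}=M\otimes_HN_{j+1}$, whose image is annihilated by $M$.
Together these maps give an $A$-linear extension.

(b) \emph{For $i\ge1$, a morphism $g\colon Y\to E_{i,j}$ lifts to
$E_{i-1,j}$, unless its component $g_i\colon Y\to N_i$ is a split
epimorphism of $H$-modules.} Indeed, lift $g_i$ to an $H$-linear map
$g'\colon Y\to C_i$. Since $g_i(MY)=0$, we have $g'(MY)\subseteq R_{i-1}$.
Using \eqref{eq:unit}, define $Y\to N_{i-1}$ by
$y\mapsto(m\mapsto g'(my))$. This map vanishes on $MY$, and together with
$g'$ it gives an $A$-linear lift.

Call an interval $[i,j]$ \emph{obstructed} if some morphism falls under
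the exception in (a) or (b). If the proposition fails, then $[0,n]$ is
obstructed. Choose a minimal obstructed interval $[i,j]\subseteq[0,n]$.

Suppose that $f\colon E_{i,j}\to Y$ is exceptional in (a), and let
$\rho\colon Y\to R_j$ be an $H$-linear retraction of $f|_{R_j}$. We have
$E_{j,j}\cong\Hom_H(A,R_j)$ by \eqref{eq:unit}, so $\rho$ is the last
component of a morphism $Y\to E_{j,j}$. By (b) and minimality, this lifts
step by step to $g\colon Y\to E_{i,j}$. The degree zero component of $gf$
is the identity on $R_j$.

Suppose instead that $g\colon Y\to E_{i,j}$ is exceptional in (b). An
$H$-linear section of $g_i$ gives a morphism $E_{i,i}=A\otimes_HN_i\to Y$.
By (a) and minimality, it extends to $f\colon E_{i,j}\to Y$. The degree
zero component of $gf$ is the identity on $N_i$.

In both cases $gf$ is invertible by Lemma~\ref{le:local}. Thus
$Y\cong E_{i,j}$, which contradicts $\ell(Y)>\ell(E_n)$.
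\end{proof}

\subsection*{The measures along a ray}
When $R_0$ has length two, it is enough to inspect the submodules of that
length.

\begin{prop}\label{pr:measure}
Suppose that $\ell(R_0)=2$ and that none of $R_1,\ldots,R_n$ has an
indecomposable submodule of length two. Then
\[\mu(E_n)=\{1,\ell(E_0),\ell(E_1),\ldots,\ell(E_n)\}.\]
\end{prop}
\begin{proof}
Choose a chain of indecomposables $X_1\subsetneq\cdots\subsetneq X_r=E_n$
whose set of lengths is $\mu(E_n)$. Since $\mu(E_n)\ge\mu(R_0)=\{1,2\}$,
we have $\ell(X_2)=2$. Let $Z=R_0\oplus\cdots\oplus R_n$, and let $U$ be
the image of $X_2$ in $E_n/Z=N_1\oplus\cdots\oplus N_n$. As $\Phi$ is
exact, $MX_2\subseteq X_2\cap Z$ is isomorphic to $\Phi U$. Hence
$\ell(U)+\ell(\Phi U)\le2$, which forces $U=0$ and $X_2\subseteq Z$.

The socle of $X_2$ is simple, so one of the projections $X_2\to R_t$ is
injective. By assumption $t=0$. The inverse map $R_0\to X_2\subseteq E_n$
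extends to an endomorphism of $E_n$ by Proposition~\ref{pr:extend}, and
this is invertible by Lemma~\ref{le:local}. Applying its inverse to the
chain, we may assume that $X_2=E_0$.

Suppose that $j<n$ and $X_{t+2}=E_t$ for $0\le t\le j$. By
Proposition~\ref{pr:extend}, the inclusion $E_j\to X_{j+3}$ extends to a
morphism $E_{j+1}\to X_{j+3}\subseteq E_n$, and then to an endomorphism
$\theta$ of $E_n$. It fixes $E_j$ pointwise and is therefore invertible.
After applying $\theta^{-1}$ to the chain, we have
$E_j\subsetneq E_{j+1}\subseteq X_{j+3}$. The last inclusion is an
equality, since otherwise inserting $E_{j+1}$ would increase the set of
lengths. The assertion follows by induction.
\end{proof}

\begin{cor}\label{co:criterion}
Let $(R_0(\la))_\la$ be a family of admissible $H$-modules of length two.
Denote by $\mathcal U$ the class of indecomposable $A$-modules of length
two which are not isomorphic to any $R_0(\la)$. Suppose that
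\begin{enumerate}
\item for each $n$, the length $l_n=\ell(E_n(\la))$ does not depend on
$\la$;
\item $2+\ell(\tau_A^{-1}U)<l_1$ for all $U\in\mathcal U$;
\item for each $\la$, some $R_t(\la)$ has a submodule in $\mathcal U$;
\item for each $n$, there is $\la_n$ such that none of
$R_1(\la_n),\ldots,R_n(\la_n)$ has an indecomposable submodule of length
two.
\end{enumerate}
Then $I=\{1,l_0,l_1,\ldots\}$ is the measure of an $A$-module, but not of
an indecomposable one.
\end{cor}
\begin{proof}
Proposition~\ref{pr:measure} gives $\mu(E_n(\la_n))=I_{n+2}$, so
$\bigoplus_nE_n(\la_n)$ has measure $I$.

Suppose that $Y$ is indecomposable with $\mu(Y)=I$. Then $Y$ has infinite
length, and it has an indecomposable submodule of length two by
Lemma~\ref{le:chain}. Let $U$ be any such submodule. The inclusion
$U\to Y$ does not split, so it extends to the middle term of the almost
split sequence of $A$-modules starting at $U$. Lemma~\ref{le:chain} gives
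$2+\ell(\tau_A^{-1}U)\ge l_1$. By (2), no module in $\mathcal U$ embeds
into $Y$. Hence some $E_0(\la)$ does.

Assume that $E_n(\la)$ embeds into $Y$. Then
$I_{n+2}\le\mu(E_n(\la))\le I$, so $\mu(E_n(\la))=I_{n+2}$ by
\eqref{eq:between}. The embedding extends to $E_{n+1}(\la)$ by
Proposition~\ref{pr:extend}. The image of this extension has length at
least $l_{n+1}$ by Lemma~\ref{le:chain}, so it is again an embedding. Thus
every $R_t(\la)\subseteq E_t(\la)$ embeds into $Y$, contrary to (3).
\end{proof}

\section{Empty layers}

Our next task is to choose $H$ and $\Phi$ such that the sequence
$R_t(\la)$ records the steps of a given computation. An indecomposable
submodule of length two will signal that the computation has halted.

\subsection*{Programs}
A \emph{program} over $k$ consists of an affine map $\iota\colon k\to k^n$,
a finite non-empty set $\mathcal G$ of polynomial maps $k^n\to k^n$ of
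degree at most two, and two matrices $a,b$ of equal size whose entries are
affine functions on $k^n$. A point $p\in k^n$ is \emph{terminal} if
$\sigma a(p)+\rho b(p)$ has non-zero kernel for some
$(\sigma,\rho)\in k^2\setminus\{0\}$. For $\la\in k$, define finite sets
\[\Sigma_0(\la)=\{\iota(\la)\}\qquad\text{and}\qquad
\Sigma_{t+1}(\la)=\bigcup_{g\in\mathcal G}g(\Sigma_t(\la)).\]
The \emph{halting time} of $\la$ is the least $t$ such that
$\Sigma_t(\la)$ contains a terminal point. The program is \emph{slow} if
every $\la\in k$ has a finite halting time and these times are unbounded.

\begin{lem}\label{le:slow}
There is a slow program over $k$ in each of the following cases:
\begin{enumerate}
\item $k$ is infinite and of finite transcendence degree;
\item $k=\mathbb R$;
\item $k$ is complete with respect to a non-trivial discrete valuation.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P$ be the prime ring of $k$ and $c_1,\ldots,c_{m-1}$ a
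transcendence basis. Denote the coordinates on $k^{m+2}$ by
$c_m,y_0,\ldots,y_m$, and set $\iota(\la)=(\la,1,\ldots,1)$. Each map in
$\mathcal G$ changes just one coordinate. In characteristic zero, $y_0$
may be replaced by $1$ or by $y_0+1$; in positive characteristic, it may
be replaced by any non-zero element of $P$. For $1\le i\le m$, the
coordinate $y_i$ may be replaced by
\[\pm y_{i-1},\qquad c_iy_i,\qquad\text{or}\qquad c_iy_i\pm y_{i-1}.\]
Let $a=\smatrix{y_m\\0}$ and $b=\smatrix{0\\y_m}$, so that a point is
terminal precisely when $y_m=0$.

Run the program with an indeterminate $c_m$ in place of $\la$. Then $y_i$
always remains a non-zero element of the polynomial ring
$P[c_1,\ldots,c_i]$, because $y_{i-1}$ does not involve $c_i$. Hence only
finitely many $\la\in k$ halt within any given time. On the other hand,
Horner's scheme and induction on $i$ show that any non-zero element of
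$P[c_1,\ldots,c_i]$ can be placed in $y_i$, up to sign, starting from any
state reached and changing only $y_0,\ldots,y_i$. Each $\la\in k$ is a
root of a non-zero polynomial over $P[c_1,\ldots,c_{m-1}]$, so it has a
finite halting time.

(2) and (3) Take $n=1$, $\iota(\la)=\la$, $a(p)=\smatrix{0&p\\1&1}$ and
$b=\smatrix{1&0\\0&1}$. Then $p$ is terminal if and only if $p=z^2-z$ for
some $z\in k$. Over $\mathbb R$ this means $p\ge-1/4$, and the single map
$p\mapsto p+1$ gives a slow program. In case (3), use $p\mapsto\varpi^2p$
for a uniformiser $\varpi$. Points of positive valuation are terminal by
Hensel's lemma, while points of odd negative valuation are not.
\end{proof}

We fix a program for the rest of this section.

\subsection*{Readers and alarms}
Let $B$ be an algebra. Every left exact functor $G\colon\mod B\to\mod k$
is representable. Thus $G(N)$ is the solution space in some $N^s$ of a
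fixed finite system of linear equations with coefficients in $B$, and
natural transformations between such functors are given by matrices
over~$B$.

A \emph{reader} on $\mod B$ is a tuple $\pi=(\pi_0,\ldots,\pi_n)$ of
natural transformations $G\to G'$ between left exact functors. It
\emph{reads} a finite set $\Sigma\subseteq k^n$ from $N$ if $\pi_0$ is
injective on $G(N)$ and there is a decomposition into non-zero subspaces
\[G(N)=\bigoplus_{p\in\Sigma}G_p\qquad\text{with}\qquad
\pi_j=p_j\pi_0\ \text{ on $G_p$}\quad(1\le j\le n).\]
An \emph{alarm} is a pair of natural transformations
$\alpha,\beta\colon F\to F'$ between left exact functors. It \emph{rings}
on $N$ if $\sigma\alpha+\rho\beta$ is not injective on $F(N)$ for some
$(\sigma,\rho)\ne0$.

\begin{lem}\label{le:reader}
Let $\pi$ be a reader on $\mod B$.
\begin{enumerate}
\item There is a reader $\pi^+$ which reads
$\bigcup_{g\in\mathcal G}g(\Sigma)$ from $N$ whenever $\pi$ reads $\Sigma$
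from~$N$.
\item There is an alarm with the following two properties. It rings on $N$
if $\pi_0$ is not injective on $G(N)$. If $\pi$ reads $\Sigma$ from $N$,
then it rings on $N$ precisely when $\Sigma$ contains a terminal point.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider the left exact functor given by
\[\tilde G(N)=\{(v_0,\ldots,v_n)\in G(N)^{n+1}\mid
\pi_0v_j=\pi_jv_0\text{ for all }j\}.\]
Suppose that $\pi$ reads $\Sigma$ from $N$, and put $p_0=1$. Then
$\tilde G(N)$ is the direct sum of the spaces
$\{(p_0v,\ldots,p_nv)\mid v\in G_p\}$, and on such a summand
$\pi_iv_j=p_ip_j\pi_0v_0$. Each coordinate of $g(p)$ is a fixed linear
combination of the $p_ip_j$. So $\pi_0v_0$ and the corresponding
combinations of the $\pi_iv_j$ define a reader $\tilde G\to G'$ which
reads $g(\Sigma)$. Take the direct sum over all $g\in\mathcal G$.

(2) In the entries of $a$ and $b$, substitute $\pi_0$ for $1$ and $\pi_j$
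for the $j$th coordinate. This gives transformations $\alpha,\beta$ from a
power of $G$ to a power of $G'$. If $\pi$ reads $\Sigma$, then
$\sigma\alpha+\rho\beta$ is the direct sum of the matrices
$\sigma a(p)+\rho b(p)$, acting on powers of $G_p$, followed by the
injective map induced by $\pi_0$. Thus this alarm has the second property.
Take its direct sum with the alarm
$\smatrix{\pi_0\\0},\smatrix{0\\\pi_0}\colon G\to G'\oplus G'$, which
rings exactly when $\pi_0$ is not injective.
\end{proof}

\subsection*{Kronecker algebras}
By a \emph{Kronecker algebra} we mean the path algebra of a quiver with
two vertices, the source and the sink, and some number of arrows from the
first to the second. In a module over it, an indecomposable submodule of
length two is generated by a vector at the source whose images under the
arrows span a line. The indecomposable injective modules have dimension at
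most one at the sink.

Let $K$ be the Kronecker algebra with $n+11$ arrows. The following refines
the classical construction of full embeddings from generators of matrix
algebras; compare \cite{Br}.

\begin{prop}\label{pr:embed}
There is a reader $\upsilon$ on $\mod K$ with the following property.
Given an algebra $B$ with a reader $\pi$ and an alarm, there is an exact
and fully faithful functor $\Psi\colon\mod B\to\mod K$ such that for all
$N\in\mod B$:
\begin{enumerate}
\item if $\pi$ reads $\Sigma$ from $N$, then $\upsilon$ reads $\Sigma$
from $\Psi N$;
\item $\Psi N$ has an indecomposable submodule of length two if and only
if the alarm rings on $N$;
\item $\Psi N$ has dimension at least two at the sink if $N\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $F(N)\subseteq N^s$ for the domain of the alarm, and choose a matrix
$\psi$ over $B$ such that
\[\{(x,y)\in F(N)^2\mid\alpha x+\beta y=0\}
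=\ker(\psi\colon N^s\oplus N^s\to N^{s'})\]
for all $N$. Choose $r\ge\max\{2,\dim B,s+s'\}$ so large that
$G'(N)\subseteq N^r$ and $G(N)=\ker\phi_1\cap\ker\phi_2\subseteq N^r$ with
$\phi_1,\phi_2\in\Mat_r(B)$. Here $\phi_1$ contains the equations for $G$,
and $\phi_2$ sets the unused coordinates equal to zero. We regard the
$\pi_j$ as elements of $\Mat_r(B)$. This algebra has three generators
$\gamma_1,\gamma_2,\gamma_3$, namely the two nilpotent shift matrices and
a diagonal matrix whose entries span $B$. Let
$\kappa\colon N^r\to N^s\oplus N^{s'}$ be a coordinate projection.

Define $\Psi N$ to have $N^r\oplus N^s\oplus N^s$ at the source and
$N^r\oplus N^s\oplus N^{s'}$ at the sink. The first $n+7$ arrows send
$(v,x,y)$ to
\[(\gamma v,0,0),\qquad
\gamma=1,\gamma_1,\gamma_2,\gamma_3,\phi_1,\phi_2,\pi_0,\ldots,\pi_n.\]
The remaining four, called $\kappa,\xi,\eta,\psi$, send it to
\[(0,\kappa v),\qquad(0,x,0),\qquad(0,y,0),\qquad(0,0,\psi(x,y)).\]
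This functor is exact and faithful, and (3) holds.

Consider a morphism $\Psi N\to\Psi N'$ with components $f$ at the source
and $g$ at the sink. The sink is the direct sum of the images of the
arrows $1$ and $\kappa$, and accordingly $g=g_1\oplus g_2$. The arrow $1$
shows that the first component of $f(v,x,y)$ is $g_1v$. Hence $g_1$
commutes with the $\gamma_i$, so it is induced by a $B$-linear map
$\theta\colon N\to N'$. From $g_2\kappa=\kappa g_1$ we see that $g$ agrees
with $\Psi\theta$. The arrows $1,\xi,\eta$ are jointly injective, so $f$
is determined by $g$. Thus $\Psi$ is full.

For any $K$-module, let the domain of $\upsilon$ be the intersection of
the kernels of the arrows $\phi_1,\phi_2,\xi,\eta$. Let its codomain be
the space at the sink, and let $\upsilon_j$ be the arrow $\pi_j$. This
definition refers only to the positions of the arrows in our list, so it
is independent of $B$, $\pi$ and the alarm. On $\Psi N$ the domain is
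$G(N)\oplus0\oplus0$, and (1) follows.

Finally, suppose that the images of $(v,x,y)$ span a line. If $v\ne0$,
then $kv$ is a $\Mat_r(B)$-submodule of $N^r$, which is impossible as
$r\ge2$. The images of $(0,x,y)$ span a line if and only if $x,y$ span a
line and $\psi(x,y)=0$. This means that $(x,y)=(\sigma w,\rho w)$ with
$(\sigma,\rho)\ne0$, $0\ne w\in F(N)$ and $(\sigma\alpha+\rho\beta)w=0$.
This proves (2).
\end{proof}

\subsection*{The algebra}
Let $\Gamma$ be the quiver with vertices $0,1,2,3$ and the following
fourteen arrows: two arrows $u,u'\colon1\to0$, five arrows $2\to0$, five
arrows $2\to1$, an arrow $\delta\colon2\to3$, and a loop $\varepsilon$ at
$3$. For $d\ge2$, set
\[H_0=k\Gamma/(\varepsilon^d).\]
The integer $d$ will be chosen last, in order to ensure condition (2) of
Corollary~\ref{co:criterion}. For $\la\in k\cup\{\infty\}$, let $R_0(\la)$
be the module with $k$ at the vertices $0,1$ and zero elsewhere, where
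$(u,u')=(1,\la)$ for $\la\in k$ and $(u,u')=(0,1)$ for $\la=\infty$.

Let $H_1$ be the Kronecker algebra with $21$ arrows. Define
$\Phi_0\colon\mod H_0\to\mod H_1$ by placing $N^2$ at both vertices. The
arrows act as the identity, as $\smatrix{0&1\\0&0}$ and
$\smatrix{0&0\\1&0}$, and as $\smatrix{\gamma&0\\0&\gamma}$ for the
vertices and arrows $\gamma$ of $\Gamma$. These matrices generate
$\Mat_2(H_0)$. Thus $\Phi_0$ is exact and fully faithful, and no $\Phi_0N$
has an indecomposable submodule of length two.

Write $H'$ for the path algebra of the full subquiver on $0,1,2$, and
$N|_{H'}$ for the restriction of an $H_0$-module to this subquiver.

\begin{lem}\label{le:start}
The following holds.
\begin{enumerate}
\item The module $N=\tau_{H_0}^{-1}R_0(\la)$ has length $10d+212$, its
dimension vector does not depend on $\la$, and
$N|_{H'}\cong\tau_{H'}^{-1}R_0(\la)$.
\item There is a left exact functor $\Theta\colon\mod H_1\to\mod H'$,
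independent of $d$, with $\Theta\Phi_0N\cong N|_{H'}$ for all
$N\in\mod H_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The indecomposable injectives $Q_0,Q_1,Q_2$ are the same over $H_0$
and over the hereditary algebra $H'$. Their dimension vectors are
$(1,2,15)$, $(0,1,5)$ and $(0,0,1)$. So over both algebras there is a
minimal injective resolution
\[0\lto R_0(\la)\lto Q_0\lto Q_1\oplus Q_2^{10}\lto0.\]
Thus $N$ is the cokernel of a non-zero map
$H_0e_0\to H_0e_1\oplus(H_0e_2)^{10}$. The projectives
$H_0e_0,H_0e_1,H_0e_2$ have lengths $1$, $3$, $d+21$, and they restrict to
the corresponding projective $H'$-modules. All assertions follow.

(2) Let $H''=H'\times k$ be the path algebra of $\Gamma$ without $\delta$
and $\varepsilon$. Let $\Phi''$ be the full exact embedding of $\mod H''$
which is defined like $\Phi_0$, using $19$ arrows. Forgetting the arrows
$\delta,\varepsilon$ turns $\Phi_0N$ into $\Phi''(N|_{H''})$. The functor
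$\Hom(\Phi''H'',-)$ takes this to $N|_{H''}$, and it remains to discard
the vertex $3$. These three steps are left exact and do not involve $d$.
\end{proof}

We now define a reader $\pi$ on $\mod(H_1\times K)$. Write
$\iota(\la)=q+\la q'$. The maps
\[\omega_0=u\qquad\text{and}\qquad\omega_j=q_ju+q'_ju'\quad(1\le j\le n)\]
from vertex $1$ to vertex $0$ form a reader $\omega$ on $\mod H'$. It
reads $\Sigma_0(\la)$ from $R_0(\la)$ for $\la\in k$, and $\omega_0$ is
not injective for $R_0(\infty)$. Over a hereditary algebra $\Lambda$, the
translation $\tau_\Lambda=\Hom_k(\Ext^1_\Lambda(-,\Lambda),k)$ is a left
exact functor. So we may set
\[\pi=\omega\circ\tau_{H'}\circ\Theta\circ\tau_{H_1}\ \text{ on $\mod H_1$}
\qquad\text{and}\qquad
\pi=\upsilon^+\circ\tau_K\ \text{ on $\mod K$}.\]
Apply Proposition~\ref{pr:embed} to $\pi$ and the alarm which
Lemma~\ref{le:reader} attaches to $\pi$. This yields a functor
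$\Psi\colon\mod(H_1\times K)\to\mod K$ which does not depend on $d$.

Finally, put $H=H_0\times H_1\times K$. Let $\Phi\colon\mod H\to\mod H$ be
given by $\Phi_0$ on $\mod H_0$ and by $\Psi$ on $\mod(H_1\times K)$. It
is exact, and it is fully faithful because $\Phi_0$ and $\Psi$ take values
in different blocks. Also $\ell(\Phi N)\ge2$ for $N\ne0$. Let
$A=H\oplus M$ be the trivial extension from Section~\ref{se:rays}.

\begin{thm}\label{th:empty}
Suppose that the program is slow and that $d$ is sufficiently large. Then
there is a non-zero $A$-module whose Gabriel--Roiter measure is not the
measure of any indecomposable $A$-module.
\end{thm}
\begin{proof}
We apply Corollary~\ref{co:criterion} to the modules $R_0(\la)$ with
$\la\in k\cup\{\infty\}$. As a left module, $M$ has no component over
$H_0$, so $\Hom_H(M,R_0(\la))=0$. The module $R_0(\la)$ is not injective
by Lemma~\ref{le:start}. Inductively, $R_1(\la)$ is an indecomposable
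$H_1$-module and $R_t(\la)$ is an indecomposable $K$-module for $t\ge2$;
each has dimension at least two at the sink and is therefore not
injective. Thus $R_0(\la)$ is admissible. It remains to check the four
conditions.

(1) The dimension vector of $N_1(\la)$ is independent of $\la$ by
Lemma~\ref{le:start}. The same follows for all $R_t(\la)$ and $N_t(\la)$,
since $\Phi$ is exact and $\tau^{-1}$ acts on the dimension vectors of
non-injective indecomposables over $H_1$ and $K$ by the inverse Coxeter
transformation.

(2) The quiver of $A$ arises from that of $H$ by adding as many arrows
$v\to w$ as the simple module $S_w$ occurs in the top of $\Phi S_v$. In
particular, it does not depend on $d$. For a vertex $v$ of $\Gamma$, one
adds two arrows from $v$ to the source of $H_1$, and no new arrow ends in
$\Gamma$. Among the arrows starting in $\{2,3\}$, there are therefore five
ending at $0$, five ending at $1$, four ending at the source of $H_1$, two
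ending at $3$, and no others.

An indecomposable $A$-module of length two with both composition factors
in $\{S_0,S_1\}$ is one of the $R_0(\la)$. So a module $U\in\mathcal U$
has at most one such factor, and
\[\dim\Ext^1_A(S_2\oplus S_3,U)\le5+4=9.\]
A minimal injective copresentation of $U$ shows that $\tau_A^{-1}U$ is a
quotient of
\[\bigoplus_v(Ae_v)^{\dim\Ext^1_A(S_v,U)},\]
and the exponents are bounded independently of $U$ and $d$. We have
$\ell(Ae_2)=5(d+21)$ and $\ell(Ae_3)=5d$, while the lengths of the other
$Ae_v$ do not depend on $d$. Hence $\ell(\tau_A^{-1}U)\le45d+c$ for a
constant $c$ independent of $U$ and $d$. On the other hand,
\[l_1-2=\ell(N_1(\la))+\ell(\Phi_0N_1(\la))=5(10d+212)>50d.\]
So (2) holds for large $d$.

(3) and (4) Lemma~\ref{le:start} gives
\[\tau_{H'}\Theta\tau_{H_1}N_2(\la)\cong\tau_{H'}\Theta\Phi_0N_1(\la)
\cong\tau_{H'}\tau_{H'}^{-1}R_0(\la)\cong R_0(\la).\]
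Thus the alarm rings on $N_2(\infty)$, and $R_2(\infty)$ has an
indecomposable submodule of length two. For $\la\in k$, the reader $\pi$
reads $\Sigma_0(\la)$ from $N_2(\la)$. If it reads $\Sigma_t(\la)$ from
$N_{t+2}(\la)$, then $\upsilon$ reads this set from
$R_{t+2}(\la)\cong\tau_KN_{t+3}(\la)$, and so $\pi$ reads
$\Sigma_{t+1}(\la)$ from $N_{t+3}(\la)$. It follows for all $t\ge0$ that
$R_{t+2}(\la)$ has an indecomposable submodule of length two if and only
if $\Sigma_t(\la)$ contains a terminal point. Such submodules are
$K$-modules, so they belong to $\mathcal U$. The module $R_1(\la)$ never
has an indecomposable submodule of length two. Now (3) holds because all
halting times are finite, and (4) holds because they are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The implication (3) $\Rightarrow$ (1) follows from
Theorem~\ref{th:saturated}, and (1) $\Rightarrow$ (2) is trivial. If one
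of the fields in question fails (3), then it is infinite of finite
transcendence degree, or $\mathbb R$, or a non-archimedean local field. It
then fails (2) by Lemma~\ref{le:slow} and Theorem~\ref{th:empty}.
\end{proof}

\section{Uniform compactness}

We return to an arbitrary Artin algebra $A$ and prove Theorem~B. The
argument uses no topology, and this is what makes a bound possible. All
subcategories in this section are full additive subcategories of $\mod A$
closed under submodules.

For a subcategory $\C$ and $W\in\mod A$, let $r_\C W$ be the smallest
submodule of $W$ whose quotient lies in $\C$. For $U\subseteq W$ in
$\mod A$, let $\C(W,U)$ be the subcategory of all $X$ such that each
morphism $W\to X$ vanishes on $U$. The equivalence of the first two
conditions below is the module version of a standard fact about finitely
based quasivarieties.

\begin{thm}\label{th:compact}
For a subcategory $\C$, the following are equivalent.
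\begin{enumerate}
\item Each family of subcategories with intersection $\C$ has a finite
subfamily with intersection $\C$.
\item $\C=\C(W,U)$ for some $U\subseteq W$ in $\mod A$.
\item There is an integer $h$ such that each family of subcategories whose
intersection is contained in $\C$ has a subfamily with at most $h$ members
whose intersection is contained in $\C$.
\end{enumerate}
Given {\rm(2)}, one can take $h=\ell(W)$.
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): We have $\C=\bigcap_W\C(W,r_\C W)$; to see that a
module $X$ in the intersection lies in $\C$, take $W=X$. By (1), finitely
many $W$ suffice, and we pass to their direct sum.

(2) $\Rightarrow$ (3): Suppose that $\bigcap_\alpha\C_\alpha\subseteq\C$,
and put $U_0=0$. As long as there is an index $\alpha_i$ with
$W/U_{i-1}\notin\C_{\alpha_i}$, define $U_i\supsetneq U_{i-1}$ by
\[U_i/U_{i-1}=r_{\C_{\alpha_i}}(W/U_{i-1}).\]
This stops after $m\le\ell(W)$ steps. Then $W/U_m\in\C$, so
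$U\subseteq U_m$. If $X$ lies in $\C_{\alpha_1}\cap\cdots\cap\C_{\alpha_m}$,
then each morphism $W\to X$ vanishes successively on $U_1,\ldots,U_m$.
Hence $X\in\C$.

(3) $\Rightarrow$ (1): This is immediate.
\end{proof}

For $T\in\mod A$, let $\sub T$ consist of the submodules of finite direct
sums of copies of $T$. Each subcategory of finite type has this form, but
$\sub T$ is often of infinite type. It is known that $\sub T$ is the
vanishing class of a finitely presented functor; see the examples of
constructible subcategories in \cite{Sch}. We need a version of this fact
with an estimate. Write $|X|$ for the length of $X$ over the centre
of~$A$.

\begin{cor}\label{co:sub}
For $T\in\mod A$, the subcategory $\sub T$ satisfies the conditions of
Theorem~\ref{th:compact} with $h=|A|^2(|T|^2+1)$.
\end{cor}
\begin{proof}
Let $D$ be the usual duality. Choose $m\le|T|$ generators of $DT$ over the
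centre, and view them as one element $z_0$ of $L=(DT)^m$. Since
$D(DT\otimes_AX)\cong\Hom_A(X,T)$, an element $x\in X$ is annihilated by
all morphisms $X\to T$ if and only if $z_0\otimes x=0$ in $L\otimes_AX$.
Complete $z_0$ to generators $z_0,\ldots,z_g$ of the right module $L$,
with $g\le|T|^2$. They give a presentation
\[A^s\xrightarrow{\ \rho\ }A^{g+1}\lto L\lto0
\qquad\text{with}\qquad s\le(g+1)|A|.\]
Let $\rho_0,\ldots,\rho_g$ be the rows of $\rho$. We have $z_0\otimes x=0$
exactly when $(x,0,\ldots,0)=\rho y$ for some $y\in X^s$. So $X\in\sub T$
if and only if $\rho_1y=\cdots=\rho_gy=0$ implies $\rho_0y=0$. This says
that $\sub T=\C(W,U)$, where $W=A^s/\sum_{i\ge1}A\rho_i$ and $U$ is
generated by the class of $\rho_0$. Finally,
$\ell(W)\le s|A|\le|A|^2(|T|^2+1)$.
\end{proof}

This completes the proof of Theorem~B. We do not know whether the exponent
two is optimal, but the bound has to grow at least linearly in $|T|$.

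\begin{exm}
Let $A$ be the Kronecker algebra with two arrows over an infinite field
$k$, and let $R(\la)$ be the module of length two on which the arrows act
as $1$ and $\la$. The preprojective module $P_m$ of length $2m-1$ consists
of the polynomials of degree less than $m-1$ at the source and of degree
less than $m$ at the sink. Each morphism $P_m\to R(\la)$ is a multiple of
the evaluation at $\la$. Choose distinct $\la_0,\ldots,\la_n\in k$ and set
\[\C_i=\sub\bigoplus_{j\ne i}R(\la_j).\]
The indecomposables in $\C_i$ are $P_1,\ldots,P_n$ and the $R(\la_j)$ with
$j\ne i$. Thus $\C_0\cap\cdots\cap\C_n=\sub P_n$, and none of these $n+1$
terms can be omitted.
\end{exm}

\end{document}
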